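\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\MCG}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\Ah{\mathcal{A}_{\mathrm{hyp}}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\Cell{\mathring{\mathcal{C}}}
\def\clCell{\mathcal{C}}
\def\hyp{\mathrm{hyp}}
\def\CL{\mathrm{CL}}
\def\fa{\mathfrak{a}}
\def\se{\mathsf{e}}
\def\sff{\mathsf{f}}
\def\sh{\mathsf{h}}
\def\bi{\mathbf{i}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On Decorated Higher Teichm\"uller Spaces:\\ Convexity and Cell Decomposition for All Split Groups}
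\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haraway, L\"owe, Tate and Tillmann extended Penner's cell decomposition of decorated Teichm\"uller space to convex projective structures, that is, to the group $\SL_3(\R)$, and asked for a version for other Lie groups. We construct one for every split semisimple group $G$. The space of decorated positive representations of a punctured surface group in $G$ is shown to be a vector bundle over decorated Teichm\"uller space, equivariantly for the mapping class group. It therefore has an invariant decomposition with exactly one open cell for each ideal cell decomposition of the surface.

The proof uses convexity of $\lambda$--lengths and of the Goncharov--Shen potential in Fock--Goncharov coordinates. For $\SL_3(\R)$ we show in addition that the decomposition is equivariantly homeomorphic to the one given by the convex hull construction. This recovers the theorem of Haraway, L\"owe, Tate and Tillmann, and determines how their cells fit together.
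\end{abstract}


\section{Introduction}
\label{sec:intro}

Let $S=S_{g,n}$ be an oriented surface of genus $g$ with $n\ge 1$ punctures and negative Euler characteristic. The decorated Teichm\"uller space of $S$ is a union of open cells, one for each way of cutting $S$ into ideal polygons, and the mapping class group $\MCG(S)$ permutes these cells. In this form the result is due to Penner~\cite{Pe87}; related decompositions are found in Harer~\cite{Ha} and in Bowditch and Epstein~\cite{BE}. Penner attaches an ideal cell decomposition of $S$ to a decorated hyperbolic structure by taking a convex hull in $\R^3$. Cooper and Long~\cite{CL} carried this construction over to strictly convex projective structures of finite volume, and Haraway, L\"owe, Tate and Tillmann~\cite{HLTT} proved that the doubly decorated structures with a given ideal cell decomposition form an open cell.

These two moduli spaces are the cases $G=\PGL_2(\R)$ and $G=\SL_3(\R)$ of the space $\A_G$ of \emph{decorated positive representations}, which Fock and Goncharov~\cite{FG} define for every split semisimple group $G$. The introduction of \cite{HLTT} ends with the problem of finding cell decompositions of higher Teichm\"uller spaces for general groups.

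The main result of this paper solves this problem for all split groups. We prove that \emph{$\A_G$ is $\MCG(S)$--equivariantly diffeomorphic to a vector bundle over decorated Teichm\"uller space} (Theorem~\ref{thm:bundle}). Consequently $\A_G$ has a $\MCG(S)$--invariant decomposition into smooth open cells indexed by the ideal cell decompositions of $S$, with the same codimensions and closure relations as in Penner's decomposition, to which it restricts on the Fuchsian locus (Theorem~\ref{thm:cells}). For $G=\SL_3(\R)$, \emph{an equivariant homeomorphism of $\A_G$ takes these cells to the cells of \cite{HLTT}} (Theorem~\ref{thm:CL}). Thus the main theorem of \cite{HLTT} is both extended to arbitrary rank and strengthened from a statement about individual cells to a description of the whole decomposition with its group action.

Forgetting the decorations, we also find that the space of positive representations with unipotent peripheral holonomy is an equivariant vector bundle over Teichm\"uller space (Corollary~\ref{cor:undecorated}). For $\SL_3(\R)$ such a structure was obtained from affine spheres by Benoist and Hulin~\cite{BH}. For closed surfaces it is due to Labourie~\cite{La07} and Loftin~\cite{Lo} for $\SL_3(\R)$, and to Labourie~\cite{La17} for all split groups of rank two. These results rest on the uniqueness of an equivariant minimal surface, and Sagman and Smillie~\cite{SS} showed that on closed surfaces this uniqueness fails for every split group of rank at least three. Our argument makes no use of minimal surfaces.

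In \S\ref{sec:charts} we describe logarithmic Fock--Goncharov charts on $\A_G$. In a chart attached to an ideal triangulation $T$, the Fuchsian locus is an affine subspace, and there is an affine projection $\pi_T$ onto it which preserves suitably defined $\lambda$--lengths of the edges of $T$. We also introduce the potential $W$ of Goncharov and Shen~\cite{GS}, which plays the part of the total length of the horocycles (compare Huang and Sun~\cite{HS}).

The projection $\pi_T$ depends on $T$. The key observation, made in \S\ref{sec:convexity}, is that moving straight towards $\pi_T(x)$ decreases $W$ and increases no $\lambda$--length, \emph{whichever chart is used}. The convexity behind this comes from the Laurent positivity found by Fock and Goncharov~\cite{FG} in type $A$ and by Ishibashi and Oya~\cite{IO} in general, and we follow the method of the latter. Convexity of lengths in shear coordinates appears in Bestvina, Bromberg, Fujiwara and Souto~\cite{BBFS}, and domination of a hyperbolic structure by a convex projective one in Tholozan~\cite{Th}. Length-convexity and domination for Hitchin representations are also the subject of a recent preprint of Gupta~\cite{Gu}, whose text we have not been able to consult. We claim no priority for statements of these two kinds, which serve here as tools.

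In \S\ref{sec:main} we average the straight-line contractions over all charts. The resulting vector field is invariant, and its flow retracts $\A_G$ onto the Fuchsian locus. A linearisation theorem of Bursztyn, Lima and Meinrenken~\cite{BLM} then supplies the bundle structure.

In \S\ref{sec:projective} we return to convex projective structures. We normalise the outitudes of \cite{HLTT} so that they depend only on the convex hull, and show that every structure has the same normalised outitudes as exactly one decorated hyperbolic structure. The fibres of this second retraction are analysed with the Perron--Frobenius theorem. The theorems of \cite[\S5]{HLTT} are not used.

Some parts of the problem in \cite{HLTT} remain open. Our cells are cut out by sign conditions on a generalised outitude, but this is defined through a flow and not by a local algebraic formula. It involves one cut-off function of a real variable, chosen once for all $G$ and $S$; another choice changes the decomposition by an equivariant diffeomorphism. Finally, we do not treat higher Teichm\"uller spaces of groups that are not split.


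\section{Preliminaries}
\label{sec:prelim}

We recall Penner's theorem (\S\ref{subsec:penner}), the required total positivity (\S\ref{subsec:lie}), and the definition of the moduli space (\S\ref{subsec:moduli}).

\subsection{Penner's cell decomposition}
\label{subsec:penner}

An \emph{ideal cell decomposition} $\Delta$ of $S$ is a set of disjoint, pairwise non-isotopic essential arcs between punctures that cuts $S$ into discs, considered up to isotopy. The maximal ones are the \emph{ideal triangulations}, and have $6g-6+3n$ edges. There are finitely many ideal triangulations up to $\MCG(S)$, and each has finite stabiliser.

Write $\Ah$ for the decorated Teichm\"uller space of $S$. The group $\MCG(S)$ acts on it properly discontinuously. For any ideal triangulation $T$, the $\lambda$--lengths $\lambda_e=\exp\ell_e$ of the edges are global coordinates. If the triangles on the two sides of $e$ have edges $a,b,e$ and $c,d,e$, then the \emph{simplicial coordinate} of $e$ is
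\[
\sigma^T_e=\frac{\lambda_a^2+\lambda_b^2-\lambda_e^2}{\lambda_a\lambda_b\lambda_e}+\frac{\lambda_c^2+\lambda_d^2-\lambda_e^2}{\lambda_c\lambda_d\lambda_e}\enspace .
\]
Let $\mathcal W_T\subset\R_{\ge0}^T$ be the set of vectors whose support is an ideal cell decomposition.

\begin{thm}[Penner \cite{Pe87,Pe12}]\label{thm:penner}
For an ideal cell decomposition $\Delta\subseteq T$, the set
\[
\Cell_\hyp(\Delta)=\{y\in\Ah\mid \sigma^T_e(y)>0\text{ for }e\in\Delta,\ \ \sigma^T_e(y)=0\text{ for }e\in T\setminus\Delta\}
\]
does not depend on $T$. These sets form a locally finite partition of $\Ah$. The map $\sigma^T$ is a homeomorphism from $\clCell_\hyp(T)=\{\sigma^T\ge0\}$ onto $\mathcal W_T$.
\end{thm}

\subsection{Split groups and total positivity}
\label{subsec:lie}

Throughout, $G$ is the group of real points of a split semisimple algebraic group of adjoint type. Examples are $\PGL_m(\R)$, and in particular $\PGL_3(\R)=\SL_3(\R)$. Fix Chevalley generators $\se_i,\sh_i,\sff_i$ of its Lie algebra $\mathfrak g$, with simple roots $\alpha_i$. Let $\fa$ be the span of the $\sh_i$, and let $U$ and $U^-$ be the groups generated by the elements $x_i(t)=\exp(t\se_i)$ and $y_i(t)=\exp(t\sff_i)$ respectively. The maximal torus is $M\times\exp\fa$ with $M$ finite, and $B\supset U$ and $B^-\supset U^-$ are the Borel subgroups containing it. The coefficient $\chi_i(u)$ of $\se_i$ in $\log u$ defines a homomorphism $\chi_i\colon U\to\R$.

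Let $\sh=\sum d_i\sh_i$ be the sum of the positive coroots, so that $\alpha_i(\sh)=2$ for all $i$. Together with $\se=\sum\sqrt{d_i}\,\se_i$ and $\sff=\sum\sqrt{d_i}\,\sff_i$ it defines the \emph{principal homomorphism} $j\colon\PGL_2(\R)\to G$. The elements
\[
J=j\begin{pmatrix}0&1\\1&0\end{pmatrix}\qquad\text{and}\qquad \epsilon=j\begin{pmatrix}-1&0\\0&1\end{pmatrix}\in M
\]
are commuting involutions. The first represents the longest element $w_0$ of the Weyl group, and $\Ad(J)\se_i=\sff_{i^*}$ for the diagram automorphism $i\mapsto i^*$ given by $-w_0$. For $a\in\fa$ put $a^*=-\Ad(J)a$. The map $u\mapsto u^\iota=\epsilon u^{-1}\epsilon$ is the anti-automorphism of $U$ fixing each $x_i(t)$.

We realise $G$, by the usual folding, inside a simply laced split adjoint group $\dot G$, with $\dot G=G$ if $G$ is simply laced. Each Chevalley generator of $\mathfrak g$ is the sum of the generators of $\dot{\mathfrak g}$ over a set of pairwise non-adjacent nodes. A reduced word for $w_0$ expands to a reduced word for $\dot w_0$, and $j$ is also the principal homomorphism of $\dot G$. Let $\langle\cdot,\cdot\rangle$ be the invariant form on $\dot{\mathfrak g}$ for which all simple coroots have the same length and $\langle\sh,\sh\rangle=1$. Then $\langle\sh,\cdot\rangle$ is a positive multiple of the sum $2\dot\rho$ of the positive roots of $\dot G$. The homomorphism
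\[
\chi\colon U\to\R,\qquad \chi(u)=2\langle\sff,\log u\rangle
\]
is a combination of the $\chi_i$ with positive coefficients, and $\chi(\exp t\se)=t$.

We use the following results of Lusztig~\cite{Lu94}. For each reduced word $\bi=(i_1,\dots,i_N)$ of $w_0$, the map $x_\bi(t)=x_{i_1}(t_1)\cdots x_{i_N}(t_N)$ is an analytic diffeomorphism from $\R_{>0}^N$ onto an open subsemigroup $U_{>0}$ of $U$ that does not depend on $\bi$. It contains $\exp(t\se)$ for $t>0$, and is preserved by $\iota$ and by conjugation by $\exp\fa$. If $F_\infty=B$ and $F_0=JB$ are the standard flags in $G/B$, then $J$ preserves $U_{>0}F_0$. We may therefore define an analytic map $\eta\colon U_{>0}\to U_{>0}$ by
\begin{equation}\label{eq:eta}
JuF_0=\eta(u)^\iota F_0\enspace .
\end{equation}
Since every $\chi_i$ is positive on $U_{>0}$ and $G$ is adjoint,
\begin{equation}\label{eq:M}
m\in M\ \text{ and }\ mU_{>0}m^{-1}\cap U_{>0}\neq\emptyset\quad\Longrightarrow\quad m=1\enspace .
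\end{equation}
A tuple of flags is \emph{positive} if it has the form $g\cdot(F_\infty,F_0,u_1F_0,u_1u_2F_0,\dots,u_1\cdots u_kF_0)$ with $g\in G$ and all $u_i\in U_{>0}$. Positivity is invariant under cyclic permutations \cite[Theorem 1.2]{FG}.

\subsection{Decorated positive representations}
\label{subsec:moduli}

A \emph{decorated flag} is an element of $G/MU$. Those lying over a given flag form an orbit of the right action $gMU\cdot b=g\exp(b)MU$ of $\fa$. Put $D_\infty=MU$ and $D_0=JD_\infty$. A pair of decorated flags over transverse flags can be written as
\[
(D,D')=g\cdot(D_\infty,\exp(-\delta)D_0)
\]
with a unique $\delta=\delta(D,D')\in\fa$, and $g$ is unique up to right multiplication by $M$. From $\exp(-a)D_0=D_0\cdot a^*$ one obtains
\begin{equation}\label{eq:delta}
\delta(D',D)=\delta(D,D')^*\qquad\text{and}\qquad\delta(D\cdot b,D'\cdot b')=\delta(D,D')+b+b'^*\enspace .
\end{equation}
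We put $\ell(D,D')=\langle\sh,\delta(D,D')\rangle$, which is symmetric, and call $\exp\ell(D,D')$ the \emph{$\lambda$--length} of the pair.

Let $\F$ be the cyclically ordered set of ideal vertices of the universal cover of $S$. A \emph{decorated positive representation} is a homomorphism $\pi_1(S)\to G$ together with an equivariant map $p\mapsto D_p$ from $\F$ to $G/MU$, such that the underlying flags $F_p$ of each cyclically ordered tuple form a positive tuple. The set of these up to the action of $G$ is denoted by $\A_G$. This is the positive part of the $\A$--space of \cite{FG}; dividing by $M$ only removes the need to keep track of signs. The group $\MCG(S)$ acts by change of marking, and $\fa^n$ acts by changing the decorations at the $n$ punctures. The quotient $\T_G=\A_G/\fa^n$ is the space of positive representations with unipotent peripheral holonomy.

For $G=\PGL_2(\R)$, decorated flags are horocycles, $\A_G=\Ah$, and the $\lambda$--lengths are those of Penner. For general $G$, the homomorphism $j$ induces a $\MCG(S)$--equivariant map $\Ah\to\A_G$, whose image is the \emph{Fuchsian locus}.


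\section{Linear charts on the moduli space}
\label{sec:charts}

This section sets up a version of the coordinates of Fock and Goncharov~\cite{FG}, with proofs of the formulae that are needed later. For a point of $\A_G$ and distinct $p,q\in\F$, write $\delta_{pq}$, $\ell_{pq}$ and $\lambda_{pq}$ for the invariants of $(D_p,D_q)$.

\subsection{Frames and corners}

Let $(p,q,r)$ be cyclically ordered. By positivity and \eqref{eq:M}, there are unique $g_{pq}\in G$ and $u_{pqr}\in U_{>0}$ with
\[
(D_p,D_q,D_r)=g_{pq}\cdot\big(D_\infty,\ \exp(-\delta_{pq})D_0,\ u_{pqr}\exp(-\delta_{pr})D_0\big)\enspace .
\]
Positivity of quadruples shows that the \emph{frame} $g_{pq}$ does not depend on $r$. We call $u_{pqr}$ the \emph{corner element} of the triple at $p$. For $u\in U_{>0}$, let $\mu(u)=\delta(D_0,uD_0)$.

\begin{lem}\label{lem:frames}
If $(p,q,r,s)$ is cyclically ordered, then
\begin{align}
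g_{pr}&=g_{pq}\,u_{pqr}\enspace, & u_{pqs}&=u_{pqr}\,u_{prs}\enspace,\label{eq:turn}\\
g_{qp}&=g_{pq}\exp(-\delta_{pq})J\epsilon\enspace, & u_{qrp}&=\exp(-\delta_{qp})\,\eta(u_{pqr})\exp(\delta_{qp})\enspace,\label{eq:rotate}\\
\delta_{qr}&=\delta_{qp}+\delta_{pr}+\mu(u_{pqr})\enspace .\label{eq:third}
\end{align}
Moreover $\mu(x_\bi(t))=\sum_k(\log t_k)\gamma_k$, where $\gamma_1,\dots,\gamma_N$ are the positive coroots in an order depending on $\bi$.
\end{lem}

\begin{proof}
The identities \eqref{eq:turn} follow from the normal form of a positive quadruple, and \eqref{eq:third} follows from \eqref{eq:delta}.

The element $g'=g_{pq}\exp(-\delta_{pq})J$ takes $(D_\infty,F_0)$ to $(D_q,F_p)$, so $g_{qp}=g'm$ with $m\in M$. We compute $F_r$ in two ways, using \eqref{eq:turn} and \eqref{eq:eta}:
\begin{align*}
F_r&=g_{qp}\,u_{qrp}^{-1}F_0=g'\,(m\epsilon)\,u_{qrp}^\iota\,(m\epsilon)^{-1}F_0\enspace,\\
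F_r&=g_{pq}\,u_{pqr}F_0=g'\exp(-\delta_{qp})\,\eta(u_{pqr})^\iota\exp(\delta_{qp})F_0\enspace .
\end{align*}
The stabiliser of $F_0$ in $U$ is trivial, so \eqref{eq:M} gives $m=\epsilon$. Since $\iota$ commutes with conjugation by $\exp\fa$, this proves \eqref{eq:rotate}.

A computation in $\SL_2(\R)$ gives $x_i(t)=y_i(1/t)\exp((\log t)\sh_i)\,\bar s_i\,y_i(1/t)$, where $\bar s_i=x_i(1)y_i(-1)x_i(1)$ represents the simple reflection $s_i$. As $\bi$ is reduced, multiplication of Bruhat cells gives
\[
x_\bi(t)\in U^-\exp(b)JMU^-,\qquad b=\sum_k(\log t_k)\,s_{i_1}\cdots s_{i_{k-1}}\sh_{i_k}\enspace .
\]
Each positive coroot occurs once in this sum. As $U^-$ fixes $D_0$, we have $\mu(x_\bi(t))=\delta(D_0,D_\infty\cdot b)=b^*$.
\end{proof}

Put $H(u)=\exp\langle\sh,\mu(u)\rangle$. By the lemma,
\begin{equation}\label{eq:H}
H(u_{pqr})=\frac{\lambda_{qr}}{\lambda_{pq}\lambda_{pr}}\qquad\text{and}\qquad H(x_\bi(t))=\prod_kt_k^{\omega_k}\enspace,
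\end{equation}
where the exponents $\omega_k=\langle\sh,\gamma_k\rangle$ are positive and have sum $\langle\sh,\sh\rangle=1$.

\subsection{The charts}

A \emph{chart} $\tau$ consists of an ideal triangulation $T$ and, for each triangle, a distinguished corner and a reduced word of $w_0$. To a point of $\A_G$ we assign the vector $\delta_{pq}$ for each oriented edge, and the numbers $\log t_1,\dots,\log t_N$ for each triangle, where $x_\bi(t)$ is the element at the distinguished corner. These parameters satisfy $\delta_{qp}=\delta_{pq}^*$ for each edge and \eqref{eq:third} for each distinguished corner. By Lemma~\ref{lem:frames} these equations are linear. Let $L_\tau$ be their solution space. Since the $\gamma_k$ span $\fa$, it has dimension $(2g-2+n)\dim G$.

\begin{lem}[compare \cite{FG}]\label{lem:charts}
The map $\A_G\to L_\tau$ is a bijection, and the transition maps between charts are real analytic.
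\end{lem}

\begin{proof}
Lift a point of $L_\tau$ to the universal cover. For each triangle, the parameters determine a positive triple of decorated flags up to $G$, and by \eqref{eq:third} all three of its sides have the prescribed parameters. We attach these triples one at a time. Suppose that a polygon with vertices $p_1,\dots,p_m$ carries a positive tuple, numbered so that the next triangle is $(p_1,p_m,p_{m+1})$. Write its flags as $g\cdot(F_\infty,F_0,\dots,u_1\cdots u_{m-2}F_0)$ with $gD_\infty=D_{p_1}$. The extended tuple is positive exactly when
\[
D_{p_{m+1}}=g\,u_1\cdots u_{m-2}\,u\exp(-\delta)D_0
\]
with $u\in U_{>0}$ and $\delta\in\fa$. Here $u$ and $\delta$ are a corner element and a side parameter of the new triple, so both are prescribed. Hence there is a positive map $p\mapsto D_p$ with the given parameters, and it is unique up to $G$. This uniqueness, together with the triviality of the stabiliser of a positive triple, makes it equivariant under a unique homomorphism $\pi_1(S)\to G$. After normalising one frame, each $D_p$ depends analytically on the parameters, which proves the last claim.
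\end{proof}

The words \emph{affine} and \emph{convex in a chart} refer to the vector space $L_\tau$. A mapping class $\varphi$ carries $L_\tau$ linearly to $L_{\varphi\tau}$. An element $b\in\fa^n$ adds $b_p+b_q^*$ to $\delta_{pq}$ and replaces $u_{pqr}$ by $\exp(-b_p)u_{pqr}\exp(b_p)$, so it acts as a translation in every chart.

At a Fuchsian point we have $\delta_{pq}=\ell_{pq}\sh$ and $u_{pqr}=\exp(h\se)$, where $h=\lambda_{qr}/(\lambda_{pq}\lambda_{pr})$. If $\exp(\se)=x_\bi(t^0)$, then $\exp(h\se)=x_\bi(ht^0)$. Thus $\Ah\to\A_G$ preserves $\lambda$--lengths and is an affine embedding with respect to the coordinates $(\ell_e)_{e\in T}$. We identify $\Ah$ with its image. Let
\[
\pi_T\colon\A_G\to\Ah
\]
send $x$ to the Fuchsian point with the same $\lambda$--lengths as $x$ on the edges of $T$. This is an affine projection in each chart with triangulation $T$.

\subsection{The potential}
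\label{subsec:potential}

For a puncture $P$, let $W_{P,i}$ be the sum of $\chi_i(u)$ over the corner elements $u$ of $T$ at $P$. Let $W$ be the sum of $\chi(u)$ over all corners of $T$. By \eqref{eq:turn} these sums are unchanged by an edge flip, so they do not depend on $T$. The $W_{P,i}$ are the potentials of Goncharov and Shen~\cite{GS}.

An element $b\in\fa^n$ multiplies $W_{P,i}$ by $\exp(-\alpha_i(b_P))$. So $\fa^n$ acts freely, and the orbit of $x$ contains a unique point $\hat x$ with $W_{P,i}(\hat x)=\sqrt{d_i}$ for all $P$ and $i$. The map $x\mapsto\hat x$ is smooth and equivariant, and $W(\hat x)=n$.

On $\Ah$, the function $W$ is the sum of $\exp(\ell_{qr}-\ell_{pq}-\ell_{pr})$ over the corners of $T$. Hence
\begin{equation}\label{eq:gradient}
\sigma^T_e=-\,\partial W/\partial\ell_e\qquad\text{on }\Ah\enspace .
\end{equation}
The exponents at the two ends of a side $e$ of a triangle add up to $-2\ell_e$, so the Hessian of $W$ on $\Ah$ is positive definite. In particular $\sigma^T$ is a local diffeomorphism, and $\Cell_\hyp(\Delta)$ is a submanifold diffeomorphic to $\R^{|\Delta|}$.

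\begin{lem}\label{lem:compact}
For every $C>0$, the set $K_T(C)=\{x\in\A_G\mid W(x)\le C\text{ and }\lambda_e(x)\le C\text{ for all }e\in T\}$ is compact.
\end{lem}

\begin{proof}
Write the element at any corner of $T$, distinguished or not, as $x_\bi(t)$. The bound on $W$ bounds every $t_k$ above, and hence bounds $H$ above at every corner. Since $H(u_{pqr})H(u_{qrp})=\lambda_{pq}^{-2}\ge C^{-2}$, the value of $H$ at every corner is also bounded away from zero. By \eqref{eq:H}, so is every $t_k$. All corner elements therefore lie in a compact subset of $U_{>0}$. By \eqref{eq:rotate},
\[
\chi_i(u_{qrp})=\exp(-\alpha_i(\delta_{qp}))\,\chi_i(\eta(u_{pqr}))\enspace,
\]
so the edge parameters are bounded as well. Thus $K_T(C)$ is closed and bounded in $L_\tau$.
\end{proof}


\section{Convexity}
\label{sec:convexity}

We show that $W$ and all $\ell_{pq}$ are convex in every chart (\S\ref{subsec:posynomials}), and that on each fibre of $\pi_T$ they are stationary at the Fuchsian point (\S\ref{subsec:stationary}). The two facts are combined in Corollary~\ref{cor:monotone}.

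\subsection{Convexity of $\lambda$--lengths and of the potential}
\label{subsec:posynomials}

The argument in this subsection adapts that of Ishibashi and Oya~\cite{IO} to our charts. Let $\mathbf B$ be the canonical basis of the enveloping algebra of $\operatorname{Lie}\dot U$, and $\mathbf B^*$ the dual basis of the polynomial functions on $\dot U$. It consists of weight vectors for conjugation by the torus. It contains the $\dot\chi_i$, and also the \emph{corner minors}, which are the matrix coefficients from the lowest to the highest weight vector in the fundamental representations. On $\dot U_{>0}$ the corner minors are the exponentials of the fundamental weights of $\mu(u)$, so they are monomials in the $t_k$. Let $\widetilde{\mathbf B}$ be the set of products of an element of $\mathbf B^*$ with a Laurent monomial in the corner minors.

Let $R$ be the irreducible representation of $\dot G$ with highest weight $2\dot\rho$, and let $v_-$ be a lowest weight vector. We use the following results.
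\begin{enumerate}
\item[(B1)] The basis $\mathbf B$ contains the divided powers of the generators, has nonnegative structure constants, and is preserved by $\iota$ and by diagram automorphisms \cite[\S14.4]{Lu93}.
\item[(B2)] The nonzero vectors $bv_-$ with $b\in\mathbf B$ form a basis of $R$. If $v_+$ is its highest weight vector, then the same basis is obtained by applying the canonical basis for $\dot U^-$ to $v_+$ \cite[\S14.4 and Proposition 21.1.2]{Lu93}.
\item[(B3)] The twist of Berenstein and Zelevinsky~\cite{BZ}, which sends $u\in\dot U\cap\dot B^-J\dot B^-$ to the unique element of $\dot U\cap\dot B^-Ju^{\mathsf T}$, permutes $\widetilde{\mathbf B}$. Here $\mathsf T$ is the anti-automorphism with $x_i(t)^{\mathsf T}=y_i(t)$. This is the case $w=w_0$, $q=1$ of a theorem of Kimura and Oya \cite[\S6]{KO}.
\end{enumerate}
All matrices on $R$ are taken in the basis of (B2). By (B1), the entries of $u\in\dot U$ are nonnegative combinations of elements of $\mathbf B^*$. The involution $J$ exchanges the canonical bases for $\dot U$ and $\dot U^-$, and takes $v_-$ to a multiple of $v_+$. So by (B2), either $J$ or $-J$ is a permutation matrix. Finally, \eqref{eq:eta} gives $\eta(u)\in B^-J\,(Ju^\iota J)$, and $u\mapsto Ju^\iota J$ is the anti-automorphism taking $x_i(t)$ to $y_{i^*}(t)$. Thus $\eta$ is the restriction to $U_{>0}$ of the twist in (B3) composed with a diagram automorphism.

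A \emph{posynomial} on $L_\tau$ is a finite, possibly empty, sum of exponentials of affine functions. Posynomials are convex and are closed under sums and products. The logarithm of a nonzero posynomial is convex by H\"older's inequality.

\begin{lem}\label{lem:convex}
In every chart, $W$ is a posynomial and $\ell_{pq}$ is convex for all distinct $p,q\in\F$.
\end{lem}

\begin{proof}
Call a map $u\colon L_\tau\to U_{>0}$ \emph{admissible} if its composition with each element of $\widetilde{\mathbf B}$ is a posynomial. The element $x_\bi(t)$ at a distinguished corner is admissible: expanding it in divided powers and using (B1) shows that elements of $\mathbf B^*$ are polynomials in $t$ with nonnegative coefficients, and the corner minors are monomials. If $u$ is admissible, then so are $u^\iota$ and $\eta(u)$, by (B1) and (B3). So is $\exp(-a)u\exp(a)$ for any linear map $a\colon L_\tau\to\fa$. By \eqref{eq:rotate}, all corner elements $u$ of $T$ are admissible. Hence $W$ and all matrix entries of $u$ and $u^\iota$ are posynomials.

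If $pq$ is an edge of the lifted triangulation, then $\ell_{pq}$ is linear. Otherwise consider the triangles crossed by the arc from $p$ to $q$. For a cyclically ordered triangle $(a,b,c)$, Lemma~\ref{lem:frames} gives
\[
g_{ac}=g_{ab}\,u_{abc}\qquad\text{and}\qquad g_{cb}=g_{ab}\exp(-\delta_{ab})\,J\,u_{bca}^\iota\exp(-\delta_{bc})\,J\enspace .
\]
The triangle across $ac$ has the cyclically ordered form $(a,c,d)$, and the one across $bc$ has the form $(c,b,d)$, so these formulae can be iterated. Start with the first triangle, written as $(p,p',p'')$, and finish by applying the second formula in the last triangle. This writes $g_{pp'}^{-1}g_{qq'}$, for some $q'$, as a product of matrices which, up to an overall sign, have posynomial entries.

By the definition of $\delta_{pq}$, this product lies in $MU\exp(-\delta_{pq})JMU$. So the coefficient of $v_-$ in $g_{pp'}^{-1}g_{qq'}v_+$ has absolute value $\exp(2\dot\rho(\delta_{pq}))=\exp(\kappa\ell_{pq})$ for a constant $\kappa>0$. This function is therefore a posynomial, and $\ell_{pq}$ is convex.
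\end{proof}

\subsection{First variation at the Fuchsian locus}
\label{subsec:stationary}

The next lemma is the reason for defining $\lambda$--lengths by pairing with $\sh$.

\begin{lem}\label{lem:tangent}
For every $t>0$, the functions $H$ and $\chi$ on $U_{>0}$ have the same value and the same differential at $\exp(t\se)$.
\end{lem}

\begin{proof}
Both have the value $t$. For $a\in\fa$ and $Z\in\mathfrak g$,
\[
\frac{d}{ds}\Big|_{s=0}\ell\big(D_\infty,\exp(sZ)\exp(-a)D_0\big)=-\langle\sh,Z\rangle\enspace .
\]
Indeed, both sides are linear in $Z$, agree on $\fa$, and vanish on $\operatorname{Lie}U$ and $\operatorname{Lie}U^-$. Let $u=\exp(t\se)$, and write $(D_0,uD_0)=g\cdot(D_\infty,\exp(-a)D_0)$ with $g$ in the image of $j$. For $Z\in\operatorname{Lie}U$ we get
\[
\frac{d}{ds}\Big|_{s=0}\log H(\exp(sZ)u)=-\langle\Ad(g)\sh,Z\rangle\enspace .
\]
Now $\Ad(g)\sh$ is a combination of $\se$, $\sh$ and $\sff$, and the first two are orthogonal to $\operatorname{Lie}U$. So $dH$ is a multiple of $d\chi$ at $u$. Evaluating in the direction $Z=\se$ shows that the factor is one.
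\end{proof}

\begin{lem}\label{lem:stationary}
Let $v$ be a tangent vector to $\A_G$ at a point of $\Ah$, with $d\ell_e(v)=0$ for all edges $e$ of some ideal triangulation $T$. Then $dW(v)=0$, and $d\ell_{pq}(v)=0$ for all distinct $p,q\in\F$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tangent} and \eqref{eq:H}, the functions $\chi(u_{pqr})$ and $\lambda_{qr}/(\lambda_{pq}\lambda_{pr})$ agree to first order along $\Ah$, for every cyclically ordered triple. Summing over the corners of $T$ gives $dW(v)=0$. Since $\chi(u_{pqs})=\chi(u_{pqr})+\chi(u_{prs})$, it also follows that the Ptolemy relation
\[
\lambda_{pr}\lambda_{qs}=\lambda_{pq}\lambda_{rs}+\lambda_{ps}\lambda_{qr}
\]
holds to first order along $\Ah$. So if $d\ell(v)$ vanishes on the sides and one diagonal of a quadrilateral, it vanishes on the other diagonal. Any arc $pq$ lies in a finite polygon of the lifted triangulation, and is reached by finitely many flips in that polygon.
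\end{proof}

For a chart $\tau$ with triangulation $T$, define an analytic vector field on $\A_G=L_\tau$ by
\[
E_\tau(x)=x-\pi_T(x)\enspace .
\]

\begin{cor}\label{cor:monotone}
For every chart $\tau$ and all distinct $p,q\in\F$, we have $d\ell_{pq}(E_\tau)\ge0$ on $\A_G$, and $dW(E_\tau)>0$ on $\A_G\setminus\Ah$. Moreover $\lambda_{pq}\circ\pi_T\le\lambda_{pq}$ and $W\circ\pi_T\le W$.
\end{cor}

\begin{proof}
Let $y=\pi_T(x)\neq x$, and restrict the functions to the line $s\mapsto y+s(x-y)$. They are convex by Lemma~\ref{lem:convex} and stationary at $s=0$ by Lemma~\ref{lem:stationary}. So they are nondecreasing for $s\ge0$. If the derivative of $W$ vanished at $s=1$, then $W$ would be constant on $[0,1]$, and by analyticity on the whole line. The $\lambda$--lengths of the edges of $T$ are also constant on the line, so this would contradict Lemma~\ref{lem:compact}.
\end{proof}


\section{The cell decomposition for split groups}
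\label{sec:main}

The differential inequalities of Corollary~\ref{cor:monotone} survive under convex combinations of the fields $E_\tau$. In this section we form an invariant combination and deduce the main theorems. The weights are defined in terms of the \emph{size}
\[
\Sigma_T(x)=\sum_{e\in T}\lambda_e(\hat x)
\]
of an ideal triangulation, where $\hat x$ is the normalisation from \S\ref{subsec:potential}.

\begin{lem}\label{lem:finite}
Let $K\subset\A_G$ be compact and $C>0$. Only finitely many ideal triangulations $T$ satisfy $\Sigma_T(x)\le C$ for some $x\in K$.
\end{lem}

\begin{proof}
We may assume that $C\ge n$. Fix an ideal triangulation $T_0$, and let $K'\subset\Ah$ be the compact set of all $\pi_{T_0}(\hat x)$ with $x\in K$. If $\Sigma_T(x)\le C$, then $\pi_{T_0}(\hat x)\in K_T(C)$ by Corollary~\ref{cor:monotone}. So the compact set $K_T(C)\cap\Ah$ meets $K'$. We have $K_{\varphi T}(C)=\varphi K_T(C)$ for $\varphi\in\MCG(S)$. The claim follows since there are finitely many orbits of triangulations and the action on $\Ah$ is properly discontinuous.
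\end{proof}

Fix a smooth function $\theta\colon\R_{>0}\to[0,1]$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Define
\[
\widetilde m_T=\prod_{T'}\theta\big(\Sigma_T/\Sigma_{T'}\big)\qquad\text{and}\qquad m_T=\widetilde m_T\Big/\sum_{T'}\widetilde m_{T'}\enspace,
\]
where $T'$ runs over all ideal triangulations. By Lemma~\ref{lem:finite}, on a compact set each product has only finitely many factors different from $1$, and only finitely many $\widetilde m_T$ are nonzero. At each point, a triangulation of least size has $\widetilde m_T=1$. So the $m_T$ form a smooth, locally finite partition of unity. It is $\fa^n$--invariant, and $m_{\varphi T}(\varphi x)=m_T(x)$. As triangulations have finite stabilisers, it follows that $\MCG(S)$ acts properly discontinuously on $\A_G$ and on $\T_G$.

Let $E_T$ be the mean of the fields $E_\tau$ over the finitely many charts with triangulation $T$. Then
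\[
E=\sum_Tm_TE_T
\]
is a smooth $\MCG(S)$--invariant vector field on $\A_G$. We apply the following theorem to it.

\begin{thm}[Bursztyn, Lima and Meinrenken {\cite[Proposition 2.7]{BLM}}]\label{thm:BLM}
Let a complete vector field on a manifold $X$ vanish on a submanifold $Y$, and suppose that its linearisation on the normal bundle $\nu=TX|_Y/TY$ is the Euler vector field. Then there is a unique tubular neighbourhood embedding $\nu\to X$ that induces the identity on $\nu$ and carries the Euler vector field to the given one. It is equivariant under any group action preserving $Y$ and the vector field.
\end{thm}

\begin{thm}\label{thm:bundle}
Let $G$ be any split semisimple group of adjoint type, and let $\nu$ be the normal bundle of $\Ah$ in $\A_G$. The backward trajectory of $E$ through any $x\in\A_G$ converges to a point $\Pi(x)\in\Ah$. There is a $\MCG(S)$--equivariant diffeomorphism $\Psi\colon\nu\to\A_G$, equal to the identity on the zero section, such that $\Pi\circ\Psi$ is the bundle projection. Thus
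\[
\Pi\colon\A_G\to\Ah
\]
is a smooth $\MCG(S)$--equivariant vector bundle of rank $(2g-2+n)(\dim G-3)$. It increases neither $W$ nor any $\lambda$--length.
\end{thm}

\begin{proof}
Each $E_\tau$ vanishes on $\Ah$, and its derivative there induces the identity of $\nu$. Since $\sum m_T=1$, the same is true of $E$. As the action is properly discontinuous, $\A_G$ has a complete invariant Riemannian metric. The field $E'=E/\sqrt{1+|E|^2}$ is complete and invariant, and has the same trajectories as $E$ and the same linearisation along $\Ah$. Theorem~\ref{thm:BLM} gives an equivariant embedding $\Psi\colon\nu\to\A_G$. Its image is an open neighbourhood of $\Ah$ that is invariant under the flow of $E'$. It remains to show that $\Psi$ is onto.

Let $x\in\A_G$, and choose $T$ and $C$ with $x\in K_T(C)$. By Corollary~\ref{cor:monotone}, neither $W$ nor any $\lambda$--length increases along the backward trajectory of $x$. So this trajectory stays in $K_T(C)$, which is compact by Lemma~\ref{lem:compact}. Its limit set is nonempty and invariant under the flow, and $W$ is constant on it. Hence $dW(E)=0$ on the limit set, which is therefore contained in $\Ah$. The trajectory thus enters the image of $\Psi$, and so $x$ lies in that image.
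\end{proof}

Define the \emph{generalised outitude} of an edge $e$ of an ideal triangulation $T$ at $x\in\A_G$ by $\Out^T_x(e)=\sigma^T_e(\Pi(x))$. For an ideal cell decomposition $\Delta\subseteq T$, put
\[
\Cell_G(\Delta)=\{x\in\A_G\mid\Out^T_x(e)>0\text{ for }e\in\Delta,\ \ \Out^T_x(e)=0\text{ for }e\in T\setminus\Delta\}=\Pi^{-1}\big(\Cell_\hyp(\Delta)\big)\enspace .
\]

\begin{thm}\label{thm:cells}
Let $G$ be any split semisimple group of adjoint type, and let $k=(2g-2+n)(\dim G-3)$. The sets $\Cell_G(\Delta)$ form a locally finite partition of $\A_G$ with the following properties.
\begin{enumerate}
\item Each $\Cell_G(\Delta)$ is a submanifold of codimension $6g-6+3n-|\Delta|$, and is diffeomorphic to $\R^{|\Delta|+k}$.
\item The closure of $\Cell_G(\Delta)$ is the union of the $\Cell_G(\Delta')$ with $\Delta'\subseteq\Delta$.
\item We have $\varphi\,\Cell_G(\Delta)=\Cell_G(\varphi\Delta)$ for $\varphi\in\MCG(S)$, and $\Cell_G(\Delta)\cap\Ah=\Cell_\hyp(\Delta)$.
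\item A single diffeomorphism $\A_G\to\Ah\times\R^k$ takes $\Cell_G(\Delta)$ to $\Cell_\hyp(\Delta)\times\R^k$ for all $\Delta$.
\item The partitions given by two choices of $\theta$ differ by an equivariant diffeomorphism of $\A_G$ that fixes $\Ah$ pointwise.
\end{enumerate}
\end{thm}

\begin{proof}
The space $\Ah$ is contractible, so $\nu$ is trivial as a vector bundle. This gives (4), and (1), (2) and local finiteness follow from Theorem~\ref{thm:penner} and \S\ref{subsec:potential}. Property (3) holds because $\Pi$ is an equivariant retraction. If $\Psi$ and $\Psi'$ come from two choices of $\theta$, then $\Psi'\circ\Psi^{-1}$ is the diffeomorphism in (5).
\end{proof}

\begin{cor}\label{cor:undecorated}
The space $\T_G$ is a smooth $\MCG(S)$--equivariant vector bundle over the Teichm\"uller space $\T_\hyp$ of $S$. If $n=1$, it has an invariant decomposition into open cells indexed by the ideal cell decompositions of $S$.
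\end{cor}

\begin{proof}
In each chart, $\T_G$ is the quotient of $L_\tau$ by the linear subspace of translations $\fa^n$. At a Fuchsian point, $W_{P,i}/\sqrt{d_i}$ does not depend on $i$. So $b\in\fa^n$ takes a Fuchsian point to a Fuchsian point only if $b\in(\R\sh)^n$, and $\T_\hyp=\Ah/(\R\sh)^n$ is an affine subspace of $\T_G$. By \eqref{eq:delta}, $\pi_T(x\cdot b)=\pi_T(x)\cdot b'$, where $b'_P=\langle\sh,b_P\rangle\sh$. Hence $\pi_T$ descends to an affine projection onto $\T_\hyp$, and $E_\tau$ descends to the corresponding vector field. The weights $m_T$ also descend. So $E$ descends to an invariant field on $\T_G$, which vanishes on $\T_\hyp$ with the Euler vector field as linearisation. By Theorem~\ref{thm:bundle}, all its backward trajectories converge to $\T_\hyp$. We rescale it to be complete and apply Theorem~\ref{thm:BLM} as before. For $n=1$, Penner's cells descend to open cells in $\T_\hyp$, and we take their preimages.
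\end{proof}


\section{Convex projective structures}
\label{sec:projective}

In this section $G=\SL_3(\R)$. We normalise the outitude of \cite{HLTT} (\S\ref{subsec:normalised}), study its level sets (\S\ref{subsec:fibres}), and show that the decomposition by convex hulls is equivalent to that of Theorem~\ref{thm:cells} (\S\ref{subsec:comparison}).

\subsection{Normalised outitude}
\label{subsec:normalised}

A decorated flag is now a nonzero vector $V$ and a nonzero covector $r$ with $r\cdot V=0$, each taken up to sign. At a point of $\A_G$ there is a unique choice of signs such that $r_p\cdot V_q>0$ for $p\ne q$ and the determinants of cyclically ordered triples of vectors are positive. In this way $\A_G$ is the space of doubly decorated convex projective structures of finite volume. For an ideal triangulation $T$, the determinants $A_t$ of the triangles $t$ and the numbers $z_a=r_p\cdot V_q$ of the oriented edges $a=(p,q)$ are global coordinates with values in $\R_{>0}$ \cite[Theorem 3.8]{HLTT}. On $\Ah$ we have $z_a=\lambda_a^2$, and $A_t$ is $\sqrt2$ times the product of the $\lambda$--lengths of the sides of $t$.

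Scaling the covectors at a puncture $P$ by $s>0$ multiplies each $z_a$ with tail $P$ by $s$, and multiplies $W_{P,1}/W_{P,2}$ by $s^3$. Let $\A^\dag$ be the quotient by these scalings, which is the space of singly decorated structures. The functions $\log(W_{P,1}/W_{P,2})$ give an equivariant diffeomorphism
\begin{equation}\label{eq:split}
\A_G\cong\A^\dag\times\R^n\enspace,
\end{equation}
where $\MCG(S)$ permutes the coordinates of $\R^n$. It takes $\Ah$ into $\A^\dag\times\{0\}$, and we also regard $\Ah$ as a submanifold of $\A^\dag$.

The faces of the convex hull of the vectors $V_p$ project to an ideal cell decomposition $\Delta(x)$ of $S$ \cite{CL}. Let $\Cell_\CL(\Delta)$ be the set of $x\in\A_G$ with $\Delta(x)=\Delta$. Put $c_t=1/A_t$. For an oriented edge $a$ between triangles $t$ and $t'$, let $a'$ and $a''$ be the oriented edges adjacent to $a$ around its tail, in $t$ and $t'$ respectively. For an edge $e$ with orientations $a$ and $\bar a$, define
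\begin{equation}\label{eq:beta}
v_a=\frac{c_tz_{a'}+c_{t'}z_{a''}}{z_a}\qquad\text{and}\qquad\beta^T_e=v_a+v_{\bar a}-c_t-c_{t'}\enspace .
\end{equation}
These are functions on $\A^\dag$. By \cite[Lemma 4.5]{HLTT}, the outitude of $e$ in the sense of that paper is $A_tA_{t'}z_az_{\bar a}\,\beta^T_e$. So \cite[Corollary 4.6]{HLTT} states that, for an ideal cell decomposition $\Delta\subseteq T$,
\begin{equation}\label{eq:canonical}
\Delta(x)=\Delta\quad\Longleftrightarrow\quad\beta^T(x)\ge0\ \text{ and }\ \beta^T(x)\text{ has support }\Delta\enspace .
\end{equation}
For $w\in\mathcal W_T$, let $X_w=\{x\in\A^\dag\mid\beta^T(x)=w\}$. Let $\Vol=\sum_tA_t$.

\begin{lem}\label{lem:intrinsic}
The set $X_w$ and the restriction of $\Vol$ to it depend only on the weighted ideal cell decomposition $w$, and not on the triangulation $T$ containing its support.
\end{lem}

\begin{proof}
Lift the triangles $t,t'$ at $e$ to $(V_0,V_1,V_2)$ and $(V_0,V_2,V_3)$, and let $\xi,\xi'$ be the covectors equal to $1$ on these triples. Write $[ijk]=\det(V_i\mid V_j\mid V_k)$. By its definition in \cite{HLTT}, the outitude of $e$ is $z_az_{\bar a}([123]+[013]-[012]-[023])$. Applying $\xi$ to the identity $[012]V_3=[123]V_0-[023]V_1+[013]V_2$ therefore gives $\xi(V_3)-1=\beta^T_e\,[023]$. As $\xi-\xi'$ vanishes on $V_0$ and $V_2$, it follows that
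\[
\xi-\xi'=\beta^T_e\,\det(V_0\mid V_2\mid\cdot\,)\enspace .
\]
If $e\in\Delta(x)\subseteq T$, then $\xi$ and $\xi'$ define the two faces of the convex hull at $e$, so $\beta^T_e(x)$ does not depend on $T$. With \eqref{eq:canonical}, this proves the first claim. Also $\Vol(x)$ is six times the total volume of the cones from the origin over representatives of the orbits of faces.
\end{proof}

\subsection{The level sets}
\label{subsec:fibres}

\begin{lem}\label{lem:onepoint}
For $w\in\mathcal W_T$, the set $X_w$ contains exactly one point of $\Ah$. The restriction of $\beta^T$ to $\Ah$ is a local diffeomorphism at that point.
\end{lem}

\begin{proof}
On $\Ah$ we have $\beta_e^T=\sigma_e^T/(\sqrt2\lambda_e^2)$. By \eqref{eq:gradient}, the function $\Phi=W+\frac1{\sqrt2}\sum_ew_e\lambda_e^2$ on $\Ah$ satisfies
\[
\partial\Phi/\partial\ell_e=\sqrt2\,\lambda_e^2\,(w_e-\beta^T_e)\enspace .
\]
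Its Hessian is positive definite, so it suffices to show that its sublevel sets are compact. A bound on $\Phi$ bounds $W$ and the $\lambda$--lengths of the edges in the support of $w$. In each triangle $\lambda_{qr}\le W\lambda_{pq}\lambda_{pr}$. Since the support cuts $S$ into polygons, removing their triangles one ear at a time bounds $\lambda_e$ for all $e\in T$. Now apply Lemma~\ref{lem:compact}.
\end{proof}

The function $\beta^T$ is linear in the variables $(c,v)$, and we use these as coordinates. For each puncture $P$, let $Q_P(c,v)$ be the symmetric matrix, indexed by the oriented edges with tail $P$, of the quadratic form
\[
\zeta\mapsto\sum_av_a\zeta_a^2-2\sum c_t\,\zeta_a\zeta_{a'}\enspace .
\]
The second sum is over the corners at $P$, with $t$ the triangle and $a,a'$ the sides of the corner. The definition of $v$ says precisely that $Q_P(c,v)z=0$ for all $P$, where $z$ is the vector of edge parameters with tail $P$.

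For $c>0$, the matrix $Q_P$ is irreducible with nonpositive off-diagonal entries. By the Perron--Frobenius theorem, its least eigenvalue $\Lambda_P(c,v)$ is simple, and is the only eigenvalue with a positive eigenvector. The function $\Lambda_P$ is analytic, concave and homogeneous of degree one. If $\hat z$ is the positive unit eigenvector, then $\partial\Lambda_P/\partial v_a=\hat z_a^2$ for $a$ with tail $P$. In particular the $d\Lambda_P$ are independent, and $(c,v)$ is a diffeomorphism
\[
\A^\dag\cong\{(c,v)\mid c>0,\ \ \Lambda_P(c,v)=0\text{ for all }P\}\enspace .
\]

\begin{lem}\label{lem:fibres}
Let $w\in\mathcal W_T$. Then $\beta^T\colon\A^\dag\to\R^T$ is a submersion at each point of $X_w$. The function $\Vol$ on $X_w$ has compact sublevel sets and exactly one critical point, which is a nondegenerate minimum.
\end{lem}

\begin{proof}
Suppose that at a point of $X_w$ there is a relation
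\begin{equation}\label{eq:lagrange}
\kappa\,d\!\Vol+\sum_em_e\,d\beta^T_e-\sum_Pk_P\,d\Lambda_P=0
\end{equation}
between linear forms in $(c,v)$, where $\Vol=\sum1/c_t$. The coefficient of $dv_a$ gives $m_e=k_P\hat z_a^2$ whenever $a$ is an orientation of $e$ with tail $P$. The edges of $T$ form a connected graph, so the numbers $m_e$ and $k_P$ are all positive, all negative or all zero. Evaluating \eqref{eq:lagrange} on the radial vector $(c,v)$ gives
\[
\sum_em_ew_e=\kappa\Vol\enspace .
\]
Recall that $w\ge0$ and $w\ne0$. If $\kappa=0$, all multipliers therefore vanish, which shows that $\beta^T$ is a submersion. If $\kappa=1$, they are all positive.

The matrices $Q_P$ are positive semidefinite on $\A^\dag$. Evaluating them on the vectors $(1,\dots,1)$ and adding gives
\[
0\le\sum_av_a-6\sum_tc_t=\sum_ew_e-3\sum_tc_t\enspace .
\]
So the positive vectors $c$ and $v$ are bounded on $X_w$. A bound on $\Vol$ keeps each $c_t$ away from zero, so the sublevel sets are compact. As $X_w$ is nonempty by Lemma~\ref{lem:onepoint}, the minimum is attained.

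Let $x$ be any critical point of $\Vol$ on $X_w$. Then \eqref{eq:lagrange} holds with $\kappa=1$, and
\[
\mathcal L=\Vol+\sum m_e\beta^T_e-\sum k_P\Lambda_P
\]
is a convex function on $\{c>0\}$ with a critical point at $x$. On $X_w$ it differs from $\Vol$ by a constant. So $x$ is a global minimum of $\Vol$ on $X_w$, and the Hessian there is the restriction of that of $\mathcal L$.

Let $(\dot c,\dot v)$ be a null vector of the Hessian of $\mathcal L$ at $x$. Since $\sum1/c_t$ has positive definite Hessian in $c$, we have $\dot c=0$. The second derivative of $\Lambda_P$ in this direction is
\[
-2\sum_i\big(\zeta_i\cdot\operatorname{diag}(\dot v)\hat z\big)^2/\Lambda_{P,i}\enspace,
\]
where the $\zeta_i$ are the remaining orthonormal eigenvectors of $Q_P$ and $\Lambda_{P,i}>0$ their eigenvalues. It must vanish, so $\operatorname{diag}(\dot v)\hat z$ is a multiple of $\hat z$. Thus $\dot v$ takes a constant value $b_P$ on the edges with tail $P$, and $\Lambda_P(x+s(\dot c,\dot v))=sb_P$ for all $s$.

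If the null vector is tangent to $X_w$, it follows that it is zero. So $x$ is nondegenerate. If $x'$ is another critical point, then $\mathcal L(x')=\mathcal L(x)$, and $\mathcal L$ is constant on the segment between them. So $x'-x$ is a null vector, and $b_P=\Lambda_P(x')=0$ gives $x'=x$.
\end{proof}

\subsection{Comparison of the two decompositions}
\label{subsec:comparison}

By Lemmas~\ref{lem:intrinsic} and~\ref{lem:onepoint}, for each $x$ in $\A^\dag$ or $\A_G$ there is a unique decorated hyperbolic structure $\Pi_\CL(x)$ having the same canonical cell decomposition as $x$ and the same normalised outitudes $\beta_e$ on its edges. The map $\Pi_\CL$ is equivariant, is the identity on $\Ah$, and satisfies
\[
\Cell_\CL(\Delta)=\Pi_\CL^{-1}\big(\Cell_\hyp(\Delta)\big)\enspace .
\]

\begin{thm}\label{thm:CL}
Let $G=\SL_3(\R)$. The maps $\Pi_\CL\colon\A^\dag\to\Ah$ and $\Pi_\CL\colon\A_G\to\Ah$ are projections of $\MCG(S)$--equivariant topological vector bundles. There is a $\MCG(S)$--equivariant homeomorphism $\Theta$ of $\A_G$ with $\Pi_\CL\circ\Theta=\Pi$. In particular,
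\[
\Theta\big(\Cell_G(\Delta)\big)=\Cell_\CL(\Delta)
\]
for every ideal cell decomposition $\Delta$ of $S$.
\end{thm}

\begin{proof}
For $y\in\Ah$, let $X(y)\subset\A^\dag$ be the fibre of $\Pi_\CL$. If $y\in\clCell_\hyp(T)$, then $X(y)=X_w$ with $w=\beta^T(y)$. Let $s(y)$ be the point where $\Vol$ is least on $X(y)$, and let $\mathcal N_y$ be the tangent space to $X(y)$ at $s(y)$. By Lemma~\ref{lem:fibres} and the implicit function theorem, both depend continuously on $y\in\clCell_\hyp(T)$. By Lemma~\ref{lem:intrinsic} they do not depend on $T$. The closed cells $\clCell_\hyp(T)$ form a locally finite cover, so $s$ is continuous and $\mathcal N$ is an equivariant vector bundle over $\Ah$.

We first construct an equivariant homeomorphism $\Psi_\CL\colon\mathcal N\to\A^\dag$ taking $\mathcal N_y$ to $X(y)$. Give $\A^\dag$ an invariant Riemannian metric, and each $X(y)$ the induced metric. Put $f=\Vol-\Vol(s(y))$ on $X(y)$. The sublevel sets of $f$ are connected, as each component contains a critical point. Since the minimum is nondegenerate, the following holds for all small $\varepsilon>0$. Along each geodesic of $X(y)$ leaving $s(y)$, the derivative of $f$ is positive at positive times up to and including the level $\varepsilon$, and these geodesic segments cover $\{0<f\le\varepsilon\}$ exactly once. Near $s(y)$ the level sets of each of the finitely many relevant maps $\beta^T$ form a smooth family, so $\varepsilon$ can be chosen locally uniformly in $y$. An invariant partition of unity on $\Ah$ then gives a continuous invariant choice $\varepsilon(y)$.

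For a unit vector $\xi\in\mathcal N_y$, follow the geodesic in the direction $\xi$ up to the level $\varepsilon(y)$, and continue along the gradient line of $f$ in $X(y)$. As $f$ is proper and has no other critical points, this path meets each level $t\ge0$ exactly once. Let $\Psi_\CL(t\xi)$ be the point where it does so. This defines a bijection $\mathcal N_y\to X(y)$. The map $\Psi_\CL$ is equivariant. It is continuous over each $\clCell_\hyp(T)$ by continuous dependence of solutions of differential equations on parameters, and hence is continuous. A continuous bijection between manifolds of the same dimension is a homeomorphism, by invariance of domain. Together with \eqref{eq:split}, this proves the first claim.

In particular $\Pi_\CL$ is continuous, so the preimages of the cells $\clCell_\hyp(T)$ form a locally finite closed cover of $\A^\dag$. On the preimage of $\clCell_\hyp(T)$, the tangent spaces to the fibres are given by $\ker d\beta^T$. They therefore form a continuous equivariant vector bundle $\mathcal V$ over $\A^\dag$, and $\mathcal N=s^*\mathcal V$. The map $s$ and the inclusion of $\Ah$ are equivariant sections of the vector bundle $\A^\dag\to\Ah$, so they are equivariantly homotopic. Homotopy invariance of equivariant vector bundles, which holds for properly discontinuous actions on manifolds, gives $\mathcal N\cong\mathcal V|_{\Ah}$. By Lemma~\ref{lem:onepoint}, $\mathcal V|_{\Ah}$ is complementary to $T\Ah$, and so is isomorphic to the normal bundle of $\Ah$ in $\A^\dag$.

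Using \eqref{eq:split}, we obtain an equivariant isomorphism $\nu\cong\mathcal N\oplus\R^n$ over $\Ah$. The required homeomorphism is $\Theta=(\Psi_\CL\times\mathrm{id})\circ\Psi^{-1}$, with $\Psi$ as in Theorem~\ref{thm:bundle}.
\end{proof}

As $\Ah$ is contractible, both bundles are trivial once the group action is ignored. This gives the following statement, which contains \cite[Theorems 5.2 and 5.6]{HLTT}.

\begin{cor}
The moduli spaces of singly and doubly decorated convex projective structures of finite volume on $S_{g,n}$ are homeomorphic to $\Ah\times\R^{10g-10+4n}$ and $\Ah\times\R^{10g-10+5n}$ respectively. The homeomorphisms can be chosen so that, for all $\Delta$ simultaneously, the structures with canonical cell decomposition $\Delta$ correspond to the product of $\Cell_\hyp(\Delta)$ with the Euclidean factor.
\end{cor}


\end{document}
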